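# Incomplete Single-Peaked Preferences: One Partial Order Is Easy, Two Are Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A profile of incomplete votes is possibly single-peaked if its votes can be completed to a single-peaked profile. Fitzsimmons and Lackner showed that recognizing such profiles is NP-complete for partial orders and takes polynomial time for weak orders. We determine how many votes have to go beyond weak orders for the problem to become hard. It is NP-complete for just two voters. In contrast, it is solvable in polynomial time for one arbitrary partial order together with any number of weak orders. Hardness also holds for three voters one of whom submits a total order, and for seven voters with local weak orders.

## 1. Introduction

Many voting rules become easy to evaluate once a single-peaked axis is known. When voters report only some of their comparisons, one looks for an axis on which every vote has a single-peaked completion. Deciding whether there is one is the **Single-Peaked Consistency** problem.

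Fitzsimmons and Lackner (2020) proved that this problem is NP-complete for partial orders and polynomial-time solvable for weak orders, that is, rankings with ties. A wide gap separates the two results. Their reductions introduce new voters for every constraint, so they say nothing about small electorates. Their algorithms do not apply once a single voter submits a general partial order. This paper closes the gap from both sides.

### 1.1 Results

Our main result is a dichotomy in the number of votes that are not weak orders.

- The problem is NP-complete for **two voters** (Theorem 1). This is optimal, since a single vote is always possibly single-peaked.
- The problem is solvable in polynomial time if **all votes but at most one are weak orders** (Theorem 4). The number of voters is unbounded, the exceptional vote is arbitrary, and no vote has to be a total order.

The two restricted hardness theorems of Fitzsimmons and Lackner also hold for a constant number of voters.

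- If the profile must contain a total order, three voters suffice (Theorem 2). By Theorem 4, this is optimal unless P = NP.
- If all votes must be local weak orders, seven voters suffice (Theorem 3). We do not claim that seven is optimal. Two such voters are tractable (Corollary 1).

### 1.2 Related Work

The closest results are Theorems 1–3 and Corollary 1 of Fitzsimmons and Lackner (2020). Their algorithm for weak orders extends the consecutive ones approach of Bartholdi and Trick (1986). Thraves Caro and Tomasi (2026) carry their hardness proof over to a model in which voters and candidates coincide, so the number of voters is again unbounded. We know of no earlier hardness result for our problem with a bounded number of voters. For the analogous question about Kemeny's rule, see Peters (2026).

Klavík et al. (2013) decide whether a PQ-tree admits a leaf order that extends a given partial order. In our terms, this is the case where the exceptional voter's peak is at an end of the axis. With an interior peak, the two sides of the axis interact, and one must also decide which candidates go on which side.

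Our algorithm encodes an order in 2-SAT and omits transitivity. This idea was used by Randerath et al. (2001) for level planarity; see Fink et al. (2024) for a flaw in their embedding procedure. It was also used by Fitzsimmons and Lackner, where a total order in the profile forces transitivity. Here transitivity can fail, and we prove from scratch that it can be repaired.

### 1.3 Outline of the Paper

Sections 2 and 3 collect definitions and basic facts. Section 4 contains the reductions and Section 5 the algorithm. Section 6 summarizes the results and lists open questions. Theorem 3 is proved in the appendix.

## 2. Preliminaries

Let $C$ be a set of $m$ candidates. A *vote* is a strict partial order $\prec$ on $C$, where $x\prec y$ means that $y$ is preferred to $x$. We always list candidates from worst to best. A *profile* is a list of $n$ votes. An *extension* of a vote is a total order containing it; extensions are written $\sqsubset$.

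A *weak order* is a vote in which incomparability is transitive. Its *upper sets* are the sets $\{y: y\not\prec x\}$ for $x\in C$. A candidate is *isolated* in a vote if it is comparable to no other candidate. A *local weak order* is a vote that becomes a weak order when its isolated candidates are deleted.

A *PQ-tree* is a rooted ordered tree with leaf set $C$ whose inner nodes are P-nodes or Q-nodes. Its *frontiers* are the leaf orders obtained by permuting the children of P-nodes and reversing the children of Q-nodes. Equivalently, an order is a frontier if the leaves below any node, and the leaves below any two consecutive children of a Q-node, form an interval. Given a family of subsets of $C$, one can compute in polynomial time a PQ-tree whose frontiers are exactly the orders in which all these sets are intervals, or find that there is no such order (Booth & Lueker, 1976).

We also use that 2-SAT is solvable in linear time (Aspvall, Plass, & Tarjan, 1979).

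## 3. Single-Peaked Profiles

An *axis* is a left-to-right arrangement of $C$. A total order is *single-peaked* on an axis if it increases up to its best candidate and decreases afterwards. A vote *fits* an axis if one of its extensions is single-peaked on it. A profile is *possibly single-peaked* if all its votes fit a common axis. The axis and the extensions form a certificate, so Single-Peaked Consistency is in NP.

We use two facts from Fitzsimmons and Lackner (2020, Lemmas 1 and 2 and the proof of Theorem 3).

- **(F1)** A vote fits an axis if and only if there are no $b\prec a$ and $c\prec d$, possibly with $b=c$, such that $b$ and $c$ lie strictly between $a$ and $d$. In particular, the positions of isolated candidates are irrelevant.
- **(F2)** For a weak order it suffices to consider $b=c$. Equivalently, a weak order fits an axis if and only if its upper sets are intervals.

Let $\sqsubset$ be a total order with best candidate $p$. The axes on which it is single-peaked correspond to the partitions of $C\setminus\{p\}$ into two *sides* $L$ and $R$: list $L$ in increasing order, then $p$, then $R$ in decreasing order. This gives the following lemma.

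**Lemma 1.** *Suppose every vote ranks $p$ above all other candidates. The profile is possibly single-peaked if and only if there are a partition $C\setminus\{p\}=L\cup R$ and extensions of the votes that all agree on $L$ and all agree on $R$.*

## 4. Hardness Results

In the next two proofs, a vote is the transitive closure of the listed comparisons, with an additional candidate $p$ placed above all others.

**Theorem 1.** *Single-Peaked Consistency is NP-complete for profiles of two partial orders.*

*Proof.* We reduce from Monotone 3-SAT (Garey & Johnson, 1979). Each clause has three literals, possibly repeated, which are all positive or all negative.

For every positive clause we create candidates $u_1,u_2,u_3$, representing its occurrences of variables, and candidates $c_1,c_2,c_3$. For every negative clause we create occurrences $v_1,v_2,v_3$ and candidates $d_1,d_2,d_3$. Indices are taken modulo 3 within each clause. We add candidates $a,b,p$. The votes are
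$$
\begin{aligned}
V_1:&\quad a\prec u_i\prec c_i,\qquad d_i\prec v_i\prec b;\\
V_2:&\quad b\prec a,\qquad c_i\prec u_{i+1},\qquad v_i\prec d_{i+1},\qquad u\prec v.
\end{aligned}
$$
The last comparison is included whenever $u$ is a positive and $v$ a negative occurrence of the same variable. Both relations are acyclic.

Suppose that $\sqsubset_1,\sqsubset_2$ are extensions as in Lemma 1. No three candidates appear in opposite orders in them, because two of the three would share a side. Call $x$ *delayed* if there is a $y$ with $x\sqsubset_1y$ and $y\sqsubset_2x$. Such a $y$ is not delayed, as otherwise there would be a reversed triple. Hence:
$$
\text{if }x\sqsubset_1y,\text{ and }x\text{ is not delayed or }y\text{ is delayed, then }x\sqsubset_2y.
$$
This has three consequences.

1. Every positive clause has a delayed occurrence. Otherwise $u_i\sqsubset_2c_i\sqsubset_2u_{i+1}$ for all $i$, which is a cycle.
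2. Every negative clause has an occurrence that is not delayed. Otherwise $d_i\sqsubset_2v_i\sqsubset_2d_{i+1}$ for all $i$.
3. If a positive occurrence $u$ is delayed, then so is every negative occurrence $v$ of the same variable. Otherwise $u\sqsubset_2v\sqsubset_2b\sqsubset_2a\sqsubset_2u$.

Make a variable true if and only if it has a delayed positive occurrence. This satisfies the formula.

Conversely, take a satisfying assignment. Rotate the indices within each clause so that the variable of $u_1$ is true and the variable of $v_3$ is false. Let $L$ consist of $a$, all $d_i$, and all occurrences of true variables. Let $R$ contain the remaining candidates other than $p$. Let $\sqsubset_1$ list the candidates in the order
$$
a,\ u_1,c_1,u_2,c_2,u_3,c_3,\ d_1,v_1,d_2,v_2,d_3,v_3,\ b,\ p,
$$
where equally named candidates from different clauses are ordered arbitrarily. This extends $V_1$.

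Let $\sqsubset_2$ list $R$, then $L$, then $p$, ordering each side by $\sqsubset_1$. The comparisons $b\prec a$, $c_3\prec u_1$ and $v_3\prec d_1$ go from $R$ to $L$. Every other listed comparison of $V_2$ agrees with $\sqsubset_1$ and does not go from $L$ to $R$. Thus $\sqsubset_2$ extends $V_2$, and Lemma 1 applies. ∎

Repeating a vote gives hardness for every fixed $n\ge2$.

The next reduction uses the same source problem and the same four-candidate obstruction as Theorem 2 of Fitzsimmons and Lackner (2020), but it packs all constraints into two votes.

**Theorem 2.** *Single-Peaked Consistency is NP-complete for profiles of three votes, one of which is a total order.*

*Proof.* We reduce from Set Splitting (Garey & Johnson, 1979): given triples from a set $S$, can $S$ be split into two parts so that no triple lies within one part?

For $x\in S$ we create two pairs $(x,\bar x)$ and $(x',\bar x')$. For each triple $\{x,y,z\}$ we create a quadruple $(e_1,e_2,e_3,e_4)$, and we call $e_1,e_2,e_3$ *copies* of $x,y,\bar z$, respectively. We add $a,b,p$. The votes are as follows.

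- The total order $V_0$ lists $b$, the unprimed pairs, the quadruples, the primed pairs, $a$, and $p$. Each pair or quadruple appears consecutively, in the order written.
- $V_1$ contains $a\prec b$. For each $x\in S$ and $\ell\in\{x,\bar x\}$, it contains $\ell\prec\ell'$, and $\ell\prec e\prec\ell'$ for every copy $e$ of $\ell$.
- $V_2$ contains $\bar x\prec x$ and $\bar x'\prec x'$ for each $x\in S$, and $e_4\prec e_1$ and $e_2\prec e_3$ for each quadruple.

Consider sides and extensions as in Lemma 1. Each side is ordered by $V_0$. So two candidates that some vote orders against $V_0$ lie on different sides. Assume $b\in L$ and $a\in R$.

If $c\prec d$ is any other listed comparison of $V_1$, then $c\in L$ implies $d\in L$. Otherwise the extension of $V_1$ contains the cycle $a\sqsubset b\sqsubset c\sqsubset d\sqsubset a$. Each pair has exactly one member in $L$. It follows that $\ell$, $\ell'$ and all copies of $\ell$ share a side.

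If a triple lay on one side, then its $e_1,e_2$ would lie on that side and $e_3,e_4$ on the other. The extension of $V_2$ would contain the cycle $e_4\sqsubset e_1\sqsubset e_2\sqsubset e_3\sqsubset e_4$. Hence the sides split every triple.

Conversely, take a splitting. Put $x,x'$ on the side given by the part of $x$, and put $\bar x,\bar x'$ on the other side. Put copies with their originals, each $e_4$ opposite its $e_1$, $b$ in $L$, and $a$ in $R$. Order each side by $V_0$.

Listing $R$, then $L$, then $p$ extends $V_1$. To extend $V_2$, start from $V_0$. Within each pair or quadruple, move to the front those members that share a side with its last member. The only comparison that could fail is $e_2\prec e_3$. It fails only if $e_1,e_2$ are on one side and $e_3,e_4$ on the other, which the splitting excludes. ∎

**Theorem 3.** *Single-Peaked Consistency is NP-complete for profiles of seven local weak orders.*

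The proof is in Appendix A.

## 5. Algorithms

**Theorem 4.** *If at most one vote is not a weak order, Single-Peaked Consistency can be solved in polynomial time, and an axis can be found if one exists.*

We first translate the weak orders into a sequence of layers (Section 5.1) and bring these into a normal form (Section 5.2). We then show how to turn a nontransitive ordering into a transitive one when the sides are known (Section 5.3). Finally, a 2-SAT formula supplies both the sides and the nontransitive ordering (Section 5.4).

### 5.1 The Layered Problem

**Definition 1.** A *layered instance* consists of:

- a set $X$ with a partial order $\prec$;
- a partition of $X$ into nonempty *layers* $X_1,\dots,X_h$, and a partition of each layer into nonempty *blocks*;
- a set of *links*, each joining two consecutive layers that are single blocks;
- a family $\mathcal M$ of subsets of blocks that includes all blocks, such that all members of $\mathcal M$ are intervals of one total order on $X$.

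A *solution* is a map $\sigma:X\to\{L,R\}$, assigning sides, together with an extension $\sqsubset$ of $\prec$ such that:

- **(S1)** $\sigma$ is constant on blocks and differs on linked blocks.
- **(S2)** If $\sigma(x)=\sigma(y)$ and $x$ is in an earlier layer than $y$, then $x\sqsubset y$.
- **(S3)** Each $M\in\mathcal M$ is an interval in the restriction of $\sqsubset$ to its side.

**Lemma 2.** *From a profile as in Theorem 4, one can compute in polynomial time at most $m$ layered instances such that the profile is possibly single-peaked if and only if one of them has a solution. A solution yields an axis.*

*Proof.* Let $\prec$ be the exceptional vote, or any vote if there is none. By (F2), the axes that all other votes fit are the frontiers of a PQ-tree. If there are no such axes, we output no instance. We build one instance on $X=C\setminus\{p\}$ for each $\prec$-maximal candidate $p$.

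Follow the path from the root to $p$, creating layers in this order.

- A P-node gives one layer. Its blocks are the leaf sets of the children off the path.
- At a Q-node, let the children have leaf sets $E_1,\dots,E_s,D,F_t,\dots,F_1$, in this order, with $p\in D$. It gives the single-block layers $\bigcup E_i$ and $\bigcup F_i$. An empty layer is omitted, and if both are present they are linked. We add $x\prec y$ for all $x\in E_i$ and $y\in E_j$ with $i<j$, and likewise for the $F_i$.

If $\prec$ now has a cycle, we discard $p$. Otherwise we close it transitively. The family $\mathcal M$ contains the blocks, the leaf sets of all nodes off the path, and the unions of the leaf sets of two consecutive children of a Q-node off the path. All these sets are intervals of any frontier.

As in Section 3, an axis with a single-peaked extension whose peak is $p$ corresponds to a pair $(\sigma,\sqsubset)$. A frontier is obtained by independently choosing a frontier of each subtree hanging off the path, the sides and order of these subtrees at each P-node of the path, and an orientation of each Q-node of the path. On either side, subtrees attached nearer the root lie farther from $p$. These are exactly the arrangements allowed by (S1)–(S3) and the added comparisons. ∎

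### 5.2 A Normal Form

The *block graph* has an arc from a block $B$ to another block $B'$ if $B$ is in an earlier layer than $B'$, or if $x\prec y$ for some $x\in B$ and $y\in B'$.

A layer is *covered* if there is a comparison $a\prec b$ with $a$ in a later layer and $b$ in an earlier layer. An instance is *normal* if its block graph is strongly connected and every layer with more than one block is covered.

To *split* a layer is to distribute its blocks over several consecutive layers. This only strengthens (S2) and only adds arcs to the block graph.

**Lemma 3.** *Suppose the block graph is strongly connected, and let $X_i$, with $1<i<h$, be an uncovered layer with at least two blocks. In polynomial time one can split $X_i$ into at least two layers without affecting solvability.*

*Proof.* Let $X^-$ be the union of the earlier layers and $X^+$ the union of the later layers. Let $H$ be the digraph whose vertices are $X^-$, $X^+$ and the blocks of $X_i$. It has an arc from $B$ to $B'\ne B$ if $x\prec y$ for some $x\in B$ and $y\in B'$.

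A shortest path in the block graph from a block in $X^+$ to a block in $X^-$ has all its inner vertices in $X_i$. None of its arcs leads to a later layer, so it gives a path $\pi$ from $X^+$ to $X^-$ in $H$. Since $X_i$ is uncovered, $\pi$ has at least two arcs. Let its last three vertices be $Z',Z,X^-$.

Let $\mathcal A$ be the set of blocks of $X_i$ that cannot be reached from $X^+$ in $H-X^-$. The path $\pi$ avoids $\mathcal A$. We split $X_i$ into $\mathcal A$, then $Z$, then the remaining blocks, omitting empty layers.

It remains to adapt a solution $(\sigma,\sqsubset)$ to this split. Take $z\in Z$ and $o\in X^-$ with $z\prec o$. By (S2) they lie on different sides, say $z$ on $R$ and $o$ on $L$. The elements of $X^-$ on $R$ precede $z$. So the $\sqsubset$-last element $o^*$ of $X^-$ is on $L$ and follows $z$. By (S2), every element on $L$ outside $X^-$ follows $o^*$.

Let $\mathcal A_0$ be the set of blocks of $X_i$ that are on $R$ and precede $Z$. Their elements all precede $o^*$.

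*Claim 1: $\mathcal A_0\subseteq\mathcal A$, and all elements of blocks in $\mathcal A\setminus\mathcal A_0$ follow $o^*$.*

Anything that precedes an element of a block in $\mathcal A_0$ lies in $X^-$ or in a block of $\mathcal A_0$. Thus all arcs of $H$ into $\mathcal A_0$ come from $X^-$ or $\mathcal A_0$, and $\mathcal A_0\subseteq\mathcal A$.

Take $u\in Z'$ and $z'\in Z$ with $u\prec z'$. If $u$ were on $R$, then (S2) and (S3) would give $Z'\in\mathcal A_0$, although $\pi$ avoids $\mathcal A$. So $u$ is on $L$, and $o^*\sqsubset u\sqsubset z'$. Hence the blocks on $R$ that follow $Z$ also follow $o^*$. For blocks on $L$ we have already seen this.

*Claim 2: Of any two blocks in $\mathcal A$, one entirely precedes the other.*

Suppose this fails for $B,B'$. Then they lie on different sides, and some element $t$ lies weakly between the first and last element of each. By (S2), all of $X^-$ precedes $t$ and all of $X^+$ follows $t$. Every other block of $X_i$ shares a side with $B$ or $B'$. By (S3), it lies entirely before or entirely after $t$. Since $\pi$ avoids $B$ and $B'$, it has an arc from a set after $t$ to a set before $t$. This is impossible, because $\sqsubset$ extends $\prec$.

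Now put all blocks of $\mathcal A\setminus\mathcal A_0$ on side $L$. Move their elements to the positions immediately after $o^*$, keeping their relative order.

By Claim 1, these elements only move earlier relative to the others. By the definition of $\mathcal A$, each of their $\prec$-predecessors lies in $X^-$ or in a block of $\mathcal A$. It is therefore either moved as well or is no later than $o^*$. So the new order extends $\prec$.

The insertion point divides no block on $L$, so Claim 2 gives (S3). No block of $X_i$ is linked, so (S1) holds. Among the blocks of $X_i$ on either side, those of $\mathcal A$ now come first, and on $R$ they are followed directly by $Z$. This gives (S2) for the split instance. ∎

**Lemma 4.** *If normal instances can be solved in polynomial time, then so can all layered instances.*

*Proof.* List the strong components of the block graph in topological order, and restrict the instance to each. A solution restricts to solutions of the components. Conversely, concatenating solutions of the components gives an extension of $\prec$ that satisfies all conditions except perhaps links between components.

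Suppose such a link joins $X_i$ and $X_{i+1}$. Every earlier block has an arc to $X_i$, and every later block has an arc from $X_{i+1}$. So the two components are consecutive, and the components up to that of $X_i$ make up exactly $X_1\cup\dots\cup X_i$. Hence only consecutive components are linked, and by at most one link. We satisfy these links one after another, exchanging $L$ and $R$ in the later component when necessary.

We may thus assume strong connectivity. If the first layer has several blocks, we choose one and split it off as a new first layer. We treat the last layer symmetrically. Any given solution survives if the chosen blocks are, respectively, first and last on their sides within their layers. We try all $O(|X|^2)$ choices.

For each choice we apply Lemma 3 as long as possible. Every application increases the number of layers. After at most $|X|$ applications the instance is normal. ∎

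### 5.3 Restoring Transitivity

In this subsection we fix a map $\sigma$ satisfying (S1). When working on a set $K\subseteq X$, we replace the members of $\mathcal M$ by their intersections with $K$. A *schedule* of $K$ is an extension of $\prec$ on $K$ that satisfies (S3).

Recall that a tournament has exactly one arc between any two distinct vertices and has no loops. We write $A\to B$ if $a\to b$ for all $a\in A$ and $b\in B$.

**Definition 2.** A *pseudo-schedule* of $K$ consists of a tournament on each of the two sides of $K$ such that:

- **(P1)** If $x\prec y$ lie on one side, then $x\to y$.
- **(P2)** If $x'\preceq x\to y\preceq y'$ and $x',y'$ lie on one side, then $x'\to y'$.
- **(P3)** If $M\in\mathcal M$ and $y\notin M$ lies on the side of $M$, then $y\to M$ or $M\to y$.

In (P2), the side of $x',y'$ may differ from the side of $x,y$. Every schedule induces a pseudo-schedule, and pseudo-schedules restrict to subsets. With one variable per possible arc, the definition is a 2-SAT formula of polynomial size.

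The key step is that a one-way cut of one tournament extends to the other.

**Lemma 5.** *Let $T$ be a pseudo-schedule of $K$ in which some nonempty side is not strongly connected. In polynomial time one can partition $K$ into nonempty sets $K_1,K_2$ such that:*

1. *There is no comparison $x\prec y$ with $x\in K_2$ and $y\in K_1$.*
2. *If $M\in\mathcal M$ meets both parts and $y\notin M$ lies on its side, then $y\to M$ for $y\in K_1$, and $M\to y$ for $y\in K_2$.*
3. *Every arc from $K_2$ to $K_1$ lies on a cycle of $T$.*

*Proof.* Write $L,R$ for the sides of $K$. By symmetry, we may assume that $L$ has a partition into nonempty sets with $L_1\to L_2$. We will partition $R$ into $R_1,R_2$ and set $K_j=L_j\cup R_j$. Within $L$, the three properties follow from (P1), (P3) and $L_1\to L_2$. So we may assume $R\neq\emptyset$.

Let $S_0$ be the set of elements of $R$ that are $\prec$-below some element of $L_1$. Let $U_0$ be the set of those that are above some element of $L_2$. By (P2), $S_0\to U_0$. Enlarge these sets greedily to a maximal pair $S,U\subseteq R$ with $S\to U$. Then $S$ and $U$ are disjoint, not both empty, and
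$$
S=\{z\in R:z\to U\},\qquad U=\{z\in R:S\to z\}.\tag{1}
$$
By (P2), $S$ is closed downwards and $U$ is closed upwards under $\prec$ within $R$. Put $W=R\setminus(S\cup U)$.

Call a member $M\subseteq R$ of $\mathcal M$ *straddling* if it meets both $S$ and $U$. If $M$ meets $S$ but not $U$, then (P3) gives $M\to U$, so $M\subseteq S$. The symmetric statement holds for $U$. Thus a set that does not straddle is contained in $S$, $U$ or $W$.

Any two straddling sets $M,M'$ share an element of $S\cup U$. Otherwise take $u\in M\cap U$ and $u'\in M'\cap U$. Since $M$ meets $S$ and $u'\notin M$, (P3) gives $u\to u'$. Symmetrically $u'\to u$, a contradiction.

The intersections of the straddling sets with $S\cup U$ are therefore pairwise intersecting intervals of a total order on $S\cup U$. Such intervals have a common element $r$. If no set straddles, let $r\in S\cup U$ be arbitrary. Define
$$
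R_1=S\cup\{w\in W:w\to r\},\qquad R_2=U\cup\{w\in W:r\to w\}.
$$

*Property 1.* Suppose $x\prec y$ with $x\in K_2$ and $y\in K_1$. If they lie on different sides, then $x\in S_0$ or $y\in U_0$, which is impossible. So both lie in $R$. As $S$ is closed downwards and $U$ upwards, both lie in $W$. Then $x\prec y\to r$ gives $x\to r$, a contradiction.

*Property 2.* Let $M\subseteq R$ meet both parts. It is not contained in $S$ or $U$. By (P3) applied to $r$, it is not contained in $W$ either. So it straddles and contains $r$. An element $y\in R_1\setminus M$ has an arc to an element of $M\cap U$ or to $r$. Hence $y\to M$. The case $y\in R_2\setminus M$ is symmetric.

*Property 3.* By (1), every element of $W$ has an arc to some element of $S$ and an arc from some element of $U$. Since $S\to U$, there is a path from every element of $R_1$ to every element of $R_2$. ∎

**Lemma 6.** *Given a pseudo-schedule $T$ of $K$, one can compute in polynomial time one of the following:*

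- *(a) a schedule of $K$ that agrees with every arc of $T$ that lies on no cycle;*
- *(b) a set $K'\subseteq K$ that has no schedule, and each of whose nonempty sides is contained in a strong component of $T$.*

*Proof.* We recurse on $K$. If each side has at most one element, any extension of $\prec$ satisfies (a). Otherwise there are two cases.

*Case 1: Some nonempty side is not strongly connected.* Apply Lemma 5 and recurse on the restrictions of $T$ to $K_1$ and $K_2$. An answer (b) from either call is also valid for $T$. Otherwise, concatenate the two schedules. The result extends $\prec$ by Property 1. It agrees with the required arcs by Property 3 and induction.

For (S3), we need only consider a set $M$ that meets both parts. By Property 2, every element of $K_1\setminus M$ on its side has arcs to all of $M\cap K_1$. These arcs lie on no cycle within $K_1$. So $M\cap K_1$ is a final segment of its side in the schedule of $K_1$. Likewise, $M\cap K_2$ is an initial segment of its side in the schedule of $K_2$. Hence $M$ is an interval of its side.

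*Case 2: Every nonempty side is strongly connected.* Now every arc lies on a cycle. So any schedule is a valid answer (a), and any subset without a schedule is a valid answer (b). We may therefore discard $T$.

Choose a side with at least two elements. For each of its elements $x$, use 2-SAT to look for a pseudo-schedule in which $x$ has arcs to all other elements of that side. Any schedule induces such a pseudo-schedule for some $x$. If none is found, return $K'=K$. Otherwise proceed as in Case 1 with the new pseudo-schedule.

Each call takes polynomial time and recurses on two disjoint nonempty parts. There are thus $O(|K|)$ calls. ∎

### 5.4 A 2-SAT-Based Algorithm

**Lemma 7.** *Normal instances can be solved in polynomial time.*

*Proof.* For $1\le k<h$, let $X_{\le k}$ be the union of the first $k$ layers and $X_{>k}$ its complement. By strong connectivity there is a comparison $a_k\prec b_k$ with $a_k\in X_{>k}$ and $b_k\in X_{\le k}$. In any solution, these two elements lie on different sides. Put $\lambda_k=\sigma(a_k)$. We claim that
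$$
x\in X_{\le k},\quad y\in X_{>k},\quad y\sqsubset x
\quad\Longrightarrow\quad \sigma(y)=\lambda_k\ \text{ and }\ \sigma(x)\ne\lambda_k.\tag{2}
$$
Indeed, $x$ and $y$ lie on different sides by (S2). If $x$ shared its side with $a_k$, and $y$ with $b_k$, then $x\sqsubset a_k\sqsubset b_k\sqsubset y$.

The values $\lambda_k$ can be computed without knowing the solution. By symmetry we may assume $\lambda_1=L$. Let $1<k<h$.

- If $X_k$ is covered, applying (2) to a covering comparison gives $\lambda_k=\lambda_{k-1}$.
- If $X_k$ is uncovered, it contains both $a_{k-1}$ and $b_k$. By normality it is a single block, so $\lambda_k\ne\lambda_{k-1}$.

We now build a 2-SAT formula $\Phi$. It has a two-valued variable $\sigma(x)$ for each $x\in X$. It also has a variable $[xy]$, meaning $x\sqsubset y$, for each ordered pair of distinct elements. The constraints are:

- **(C1)** Exactly one of $[xy]$ and $[yx]$ holds.
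- **(C2)** $[xy]$ holds if $x\prec y$. Also $[xy]\Rightarrow[x'y']$ if $x'\preceq x$, $y\preceq y'$ and $x'\neq y'$.
- **(C3)** $\sigma$ satisfies (S1).
- **(C4)** $[yx]\Rightarrow(\sigma(y)=\lambda_k)$ and $[yx]\Rightarrow(\sigma(x)\neq\lambda_k)$, for all $k$, $x\in X_{\le k}$ and $y\in X_{>k}$.
- **(C5)** $[xy]\Leftrightarrow[x'y]$ if $x,x'\in M\in\mathcal M$ and $y\notin M$ lies in the layer of $M$.

Every solution with $\lambda_1=L$ satisfies $\Phi$; for $h=1$, every solution does. Only (C5) needs an argument. If $y$ is on the side of $M$, it follows from (S3). Otherwise the layer has several blocks, so it is covered by some $a\prec b$. Here $a$ and $b$ lie on different sides. By (S2), the layer's elements on the side of $a$ precede $a$, and those on the side of $b$ follow $b$. So one side of the layer entirely precedes the other, and (C5) holds.

If $\Phi$ is unsatisfiable, we reject. Otherwise take a satisfying assignment and fix its sides $\sigma$. For $x,y$ on one side, put $x\to y$ if $[xy]$ is true. Call the result $T$.

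By (C4), every arc between different layers points to the later layer. Conditions (P1) and (P2) follow from (C1) and (C2). In (P2), the case $x'=y'$ cannot occur, since it would give $y\prec x$. Condition (P3) follows from (C5) if $y$ is in the layer of $M$, and from the direction of the arcs otherwise. Thus $T$ is a pseudo-schedule, and each of its strong components lies within a layer.

Apply Lemma 6. In case (a), the schedule agrees with all arcs between layers, so it satisfies (S2). Together with $\sigma$, it is a solution.

In case (b), we reject. To see that this is correct, suppose there is a solution $(\sigma^*,\sqsubset^*)$, possibly with $\sigma^*\ne\sigma$. As shown above, $\sqsubset^*$ satisfies (C5), a condition that does not mention sides. Each $\sigma$-side of $K'$ lies within one layer. So the restriction of $\sqsubset^*$ to $K'$ satisfies (S3) with respect to $\sigma$. It is then a schedule of $K'$, a contradiction. ∎

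Lemmas 2, 4 and 7 prove Theorem 4.

**Corollary 1.** *For two voters, Single-Peaked Consistency can be solved in polynomial time if at least one vote is a local weak order.*

*Proof.* Let $V_1$ be a local weak order and $Y$ its set of non-isolated candidates. Apply Theorem 4 to the profile restricted to $Y$. If that profile is not possibly single-peaked, neither is the original one.

Otherwise we obtain an axis on $Y$ and a single-peaked extension of $V_2$ on $Y$. The union of this extension with $V_2$ is acyclic, since by transitivity any cycle could be shortened to a cycle within $Y$. Extend the union to a total order on $C$. Insert the missing candidates into the increasing part of the axis according to this order. Then $V_2$ fits the new axis, and so does $V_1$ by (F1). ∎

## 6. Discussion and Future Work

The table compares our results with those of Fitzsimmons and Lackner (2020).

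| Profiles | Previously | This paper |
|---|---|---|
| Partial orders | NP-complete, $n$ unbounded | NP-complete for $n=2$ |
| Partial orders, one of them total | NP-complete, $n$ unbounded | NP-complete for $n=3$, in P for $n=2$ |
| Local weak orders | NP-complete, $n$ unbounded | NP-complete for $n=7$, in P for $n=2$ |
| Weak orders and $k$ partial orders | in P for $k=0$ | in P for $k\le1$, NP-complete for every $k\ge2$ |

Only the third row leaves a gap: we do not know the complexity for three to six local weak orders. We have also made no attempt to optimize the running time in Theorem 4. A faster algorithm might avoid trying every peak and solving a new 2-SAT instance in Case 2 of Lemma 6.

## Appendix A. Proof Details

### A.1 A Criterion for Local Weak Orders

**Lemma 8.** *Consider a profile of local weak orders, each ranking $p$ above all its other non-isolated candidates. Let $G$ be the digraph on $C\setminus\{p\}$ with an arc from $x$ to $y$ whenever $x\prec y$ in some vote. The profile is possibly single-peaked if and only if $C\setminus\{p\}$ can be partitioned into two sets that induce acyclic subgraphs of $G$.*

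*Proof.* On an axis that all votes fit, every arc within one side of $p$ points towards $p$, by (F1). Conversely, arrange the two sets on the two sides of $p$ so that all their arcs point towards $p$. Then no candidate lies between two candidates that one vote prefers to it. By (F1) and (F2), all votes fit. ∎

### A.2 Proof of Theorem 3

Let $\varphi$ be a 3-SAT formula. We first build an equisatisfiable formula $\psi$ in which each clause is entirely positive or entirely negative. Its variables are divided into *classes* 1, 2 and 3.

**The variables.** We create rounds $B_0,\dots,B_r$ of variables, with $r$ odd. Each variable is labeled by a literal of $\varphi$. Each round has an *entry order* and an *exit order*, which agree within each class.

For each variable $x$ of $\varphi$, round $B_0$ contains a pair labeled $x$ and $\neg x$. Its members have classes 2 and 3 and are consecutive in the entry order.

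Round $B_{t+1}$ consists of the *children* of the variables in $B_t$. Children inherit their parent's label, and their entry order follows the exit order of the parents.

- For even $t$, each variable has one child, of class 1.
- For odd $t<r$, each variable has at most one child of class 2, at most one of class 3, and none of class 1.

From one odd round to the next, we can delete or duplicate an entry in the sequence of labels. We can also swap two neighboring entries, by giving their children different classes and exchanging these in the exit order. So with polynomially many variables we can make $B_r$ list the literals of $\varphi$, clause by clause.

**The clauses.** Each pair $y,y'$ in $B_0$ gives the clause $y\vee y'$. A variable $y\in B_t$ with child $y'$ gives $\neg y\vee\neg y'$ if $t$ is even, and $y\vee y'$ if $t$ is odd.

For each triple $w_1,w_2,w_3$ in $B_r$ that represents a clause of $\varphi$, we add new variables $g,h'$ of class 3 and $h,g'$ of class 2, with the clauses
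$$
w_1\vee g,\quad h\vee w_2\vee h',\quad w_3\vee g',\qquad
\neg g\vee\neg h,\quad\neg g'\vee\neg h'.\tag{3}
$$
The new variables can be set to satisfy (3) if and only if $w_1\vee w_2\vee w_3$ holds.

Call a variable *marked* if it is true and in an even round, or false and in an odd round. The clauses say that each pair has a marked member, that children of marked variables are marked, and that no triple is entirely marked. If $\varphi$ is satisfied, mark exactly the variables with false labels. Conversely, choose a marked member of each pair and make its label false. Then all variables with false labels are marked, so $\varphi$ is satisfied.

**Stations.** A *family* consists of a variable of $B_t$ with $t<r$, its children, and the clauses between them. We define two sequences of *stations*.

- The negative stations are the families with even $t$, followed by the negative clauses of (3).
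- The positive stations are the pairs of $B_0$ with their clauses, in entry order, then the families with odd $t$, then the positive clauses of (3).

Families are ordered by round, and then by the exit order of the parent. Each clause of (3), with its variables, is a station of its own. These are ordered by triple, and then as displayed.

We order each class by round and then by entry order. The variables added in (3) come last, triple by triple, with $g$ before $h'$ and $h$ before $g'$. The construction ensures the following.

- **(i)** Every variable belongs to exactly one station of each sign. Every clause belongs to a station of its sign, which contains its variables.
- **(ii)** If $y$ precedes $y'$ in a class, then for each sign the station of $y$ strictly precedes that of $y'$.
- **(iii)** A station has at most two clauses. If it has two, they share exactly one variable.

For (ii), note that consecutive rounds use disjoint classes, and that entry and exit orders agree within a class.

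**The profile.** The candidates are $\alpha,\omega,p$, the variables of $\psi$, and *connectors*. For each clause, we arrange its two or three variables cyclically and put a new connector between each variable and the next. The connector *leaves* the first variable and *enters* the second. This defines a directed *clause cycle*. A connector has the sign of its clause.

For each class $y_1,\dots,y_s$, let $\mathrm{In}(y)$ and $\mathrm{Out}(y)$ be the sets of connectors entering and leaving $y$. We create two votes:
$$
\begin{gathered}
\alpha\prec\mathrm{In}(y_1)\prec y_1\prec\dots\prec\mathrm{In}(y_s)\prec y_s\prec\omega\prec p,\\
y_1\prec\mathrm{Out}(y_1)\prec\dots\prec y_s\prec\mathrm{Out}(y_s)\prec p.
\end{gathered}
$$
The seventh vote is
$$
\{\text{positive connectors}\}\prec\omega\prec\alpha\prec\{\text{negative connectors}\}\prec p.
$$
Members of a set are tied, and unlisted candidates are isolated. We apply Lemma 8.

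Suppose $L,R$ is a partition into acyclic sets, with $\alpha\in L$. The candidate $\alpha$ forms a 2-cycle with $\omega$ and with every positive connector, so these lie in $R$. The candidate $\omega$ forms a 2-cycle with every negative connector, so these lie in $L$. Make the variables in $L$ true and those in $R$ false. A violated clause would have its whole clause cycle in one set. Hence $\psi$ is satisfied.

Conversely, take a satisfying assignment of $\psi$. Let $L$ contain $\alpha$, the negative connectors and the true variables. Let $R$ contain the other vertices.

Within $L$, the vertex $\alpha$ has no incoming arc and can be ignored. Assign every other vertex of $L$ to its negative station; for a connector, this is the station of its clause. The seventh vote has no arcs among these vertices. By (ii), every arc of the other votes either leads to a later station or is an arc of a negative clause cycle. So any cycle in $L$ lies within one station, and by (iii) it is a clause cycle. Its clause would be violated, so $L$ is acyclic.

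The same argument applies to $R$, using the positive stations and the fact that $\omega$ has no outgoing arc within $R$. ∎
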